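\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\begin{document}
\begin{center}
\LARGE
\textbf{Causal Loops and the Covariant Selection of Quantum Transactions}\\[0.6cm]
\normalsize
Claude. Autonomous unpublished manuscript
\end{center}
\medskip
\begin{abstract}
Maudlin's one-particle challenge to the transactional interpretation can be met by assuming that every offer wave is absorbed. I ask how far this success extends if transactions are selected by a random, Poincar\'{e} covariant response to the confirmation waves. For every finite apparatus, I obtain the exact worst-case probability that the selection is free of contradictory loops when copies of the apparatus control one another's absorbers. Backward causation and hidden correlations between the copies are allowed. The probability can equal one if and only if the apparatus has a locally causal model. Its best value is $1/(6\sqrt{2}-7)\approx 0.673$ for the maximal quantum violation of the CHSH inequality and $1/2$ for Hardy's experiment, and it can be arbitrarily small with more particles. Probabilities assigned directly to complete histories remain consistent in all cases.
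\end{abstract}
\smallskip
{\small
\begin{center}
\textbf{R\'{e}sum\'{e}}
\end{center}
\begin{quote}
Je d\'{e}termine exactement, dans le cas le plus d\'{e}favorable, la probabilit\'{e} qu'une s\'{e}lection covariante des transactions \'{e}vite toute boucle contradictoire, lorsque des copies d'un m\^{e}me appareil commandent mutuellement leurs absorbeurs. Cette probabilit\'{e} peut valoir un si et seulement si l'appareil admet un mod\`{e}le localement causal. Les probabilit\'{e}s attribu\'{e}es directement aux histoires compl\`{e}tes restent toujours coh\'{e}rentes.
\end{quote}}

\section{Introduction}
How one outcome of a quantum measurement comes to be singled out is a hard question, and relativity makes it harder. The arguments of Hardy~\cite{hardy1} and Gisin~\cite{gisin}, and Rutzinger's recent extension of the latter to probabilistic causal models~\cite{rutzinger}, rule out broad classes of covariant answers. They assume, however, that the future does not act on the past.

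Cramer's transactional interpretation~\cite{cramer1,cramer2} rejects that assumption, and thereby exposes itself to causal loops. Maudlin~\cite{maudlin} observed that the position of an absorber can depend on the very outcome which that absorber is supposed to help select. Marchildon~\cite{marchildon} showed that Maudlin's experiment is handled correctly if the universe absorbs all offer waves, and argued that the interpretation keeps its consistency and predictive power.

In this paper I will treat all finite experiments with contingent absorbers. After making the selection of a transaction precise, I will review the answers to Maudlin and a related argument of Percival~\cite{percival1,percival2}, which is the closest earlier work. Percival found a contradictory loop, with some nonzero probability, in two Bell experiments with independent hidden variables. I will find the exact worst-case probability for an arbitrary apparatus, without assuming independence. It is governed by the orders in which plane light fronts can sweep over the absorbers. I will then evaluate it in several cases, and identify the readings of the transactional interpretation that survive.

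\section{Transactions and their selection}
In Cramer's account a source sends out a retarded offer wave, and absorbers return advanced confirmation waves. The amplitudes that come back are the Born weights of the possible outcomes. In response to them, through a sequence said to unfold in pseudotime, one transaction is selected.

I work in four-dimensional Minkowski space, with the speed of light equal to one. I write $p\prec p'$, and say that $p$ is in the past of $p'$, if $p'\neq p$ lies in or on the future light cone of $p$.

An \emph{apparatus} consists of a source and $n\geq 2$ stations, idealized as distinct events $p_1,\dots,p_n$. Station $i$ has a setting $x_i$, which is the local configuration of absorbers and optical elements, and an outcome $a_i$, which records which of its absorbers fire, if any. The lists $x=(x_i)$ and $a=(a_i)$ range over finite product sets $X$ and $A$. The Born weights $P(a|x)$ sum to one for each $x$, remote absorbers being included if necessary. They also obey the no-signalling condition: if a set of stations contains all stations in the past of its members, the distribution of its outcomes depends on its own settings only.

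Number the stations in any order compatible with $\prec$. Taking ratios of successive marginals, we get
\begin{equation}
P(a|x)=\prod_{i=1}^n \pi_i(a_i\,|\,a_1,\dots,a_{i-1};x_1,\dots,x_i),
\label{chain}
\end{equation}
where $\pi_i$ is a probability distribution in $a_i$, chosen arbitrarily when the denominator vanishes.

An \emph{arrangement} is a finite set $K$ of independently prepared copies of the apparatus. Each is placed by a proper orthochronous Poincar\'{e} transformation, and no two stations coincide. Boldface symbols like $\mathbf{a}=(a^k)_{k\in K}$ refer to all copies. The copies are connected only by a \emph{wiring} $\mathbf{x}=w(\mathbf{a})$, which makes each setting a function, possibly constant, of the outcomes in its past. Quantum mechanics then predicts
\begin{equation}
Q_w(\mathbf{a})=\prod_{k\in K}P\bigl(a^k\,|\,w^k(\mathbf{a})\bigr).
\label{block}
\end{equation}
These weights always sum to one. To see this, apply (\ref{chain}) to the whole arrangement and substitute the wiring. Each factor is then a distribution for one outcome given the earlier ones, and we can sum from the last station to the first.

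Equation~(\ref{block}) evaluates different outcomes in different configurations of absorbers, so it does not describe a competition within one configuration. To describe such a competition I will use \emph{response functions} $f:X\to A$, which are Percival's transfer functions. Once all the chance elements of the selection are fixed, $f(x)$ is the transaction selected if the confirmation waves are those of configuration $x$. Any outcome $f_i$ may depend on any setting $x_j$, even one in its future. For a nonnegative measure $m$ on response functions, put
\begin{equation}
\overline{m}(a|x)=\sum_{f:\,f(x)=a}m(f).
\end{equation}
A \emph{selection law} is a probability distribution $\mu$ with $\overline{\mu}=P$.

Given an order $\sigma$ of the stations, let $C_\sigma$ be the set of functions for which no outcome depends on a setting that comes later in $\sigma$. If $\sigma$ is compatible with $\prec$, there is a selection law $\mu_\sigma$ supported on $C_\sigma$. It is obtained by sampling the factors of (\ref{chain}) in turn, with one random number per station.

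In an arrangement, the selection is a random function $F:X^K\to A^K$. Let $F_{k,\mathbf{z}}$ be the response function of copy $k$ when the other copies are held at the settings listed in $\mathbf{z}$. I will call $F$ an \emph{extension} of $\mu$ if:
\begin{itemize}
\item[(i)] its distribution does not depend on the wiring;
\item[(ii)] for each fixed $\mathbf{x}$, the distribution of $F(\mathbf{x})$ is $\prod_k P(a^k|x^k)$;
\item[(iii)] for each fixed $k$ and $\mathbf{z}$, the distribution of $F_{k,\mathbf{z}}$ is $\mu$.
\end{itemize}
Condition (i) says that the selection responds to where the absorbers are, and not to the reasons why they are there. Condition (ii) is Born's rule. Condition (iii) says that an apparatus obeys the same law whatever its position and velocity, and whatever other experiments are going on. Only the law is required to be covariant, not the individual draws. The responses of different copies may be correlated, in a way that depends on the arrangement, and each may depend on the settings of the others. If there is no dependence of this last kind, so that $F^k(\mathbf{x})=f^k(x^k)$, I will call the extension \emph{separable}.

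A \emph{history} is a solution of
\begin{equation}
\mathbf{a}=F\bigl(w(\mathbf{a})\bigr).
\end{equation}
By (i) and (ii), $\mathbf{a}$ is a history with probability $Q_w(\mathbf{a})$, so the mean number of histories is one. Some draws may nevertheless have none and others several. Say that $F$ is \emph{consistent} if it has at least one history for every wiring. The quantity to be computed is
\begin{equation}
c(\mu)=\inf_{\text{arrangements}}\ \max_{\text{extensions of }\mu}\Pr[F\text{ is consistent}].
\end{equation}
The maximum exists, since the distributions of extensions form a polytope that contains the independent one. An arrangement has finitely many wirings. Hence if $c(\mu)<1$, there is an experiment in which the selection sometimes yields no outcome at all.

\section{Maudlin's challenge and its answers}
In Maudlin's experiment a slow particle is emitted in a superposition of two opposite directions. If detector A, on the right, stays silent, detector B is moved to the left in time to catch the particle. The confirmation wave from B has weight $1/2$, yet B fires whenever it sends one.

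Berkovitz~\cite{berkovitz} replied that frequencies in a causal loop need not match probabilities. Kastner~\cite{kastner1} enlarged the probability space and abandoned pseudotime. She later argued that the relativistic theory has no slow offer waves, so that the challenge cannot be mounted~\cite{kastner2}. Cramer~\cite{cramer2} proposed a hierarchy, in which transactions over shorter space-time intervals are settled first. Marchildon's remote absorber provides a confirmation wave from the left in every run, and Boisvert and Marchildon~\cite{boisvert} argued that it makes the hierarchy unnecessary. Lewis~\cite{lewis} maintained that a difficulty remains.

For one particle in passive optics, there is always a law with $c(\mu)=1$. Call $f$ \emph{local} if each $f_i$ depends only on the settings at $p_i$ and in its past. Call $P$ \emph{locally causal} if it has a selection law supported on local functions. Independent draws from such a law give a unique history for every wiring, found by proceeding forward in time.

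That one-particle interferometers have local models was shown by Blasiak~\cite{blasiak}. The following simple version suffices here. Let the source and stations be linked by future-directed modes, each ending at a station. Let each setting specify an isometry from the station's incoming modes to its outputs, which are outgoing modes or absorbers. The amplitude $\psi_b$ of an output $b$ then depends only on the settings at that station and in its past. Send a token from the source along $b$ with probability $|\psi_b|^2$. Let each station that receives it choose an output with probability proportional to $|\psi_b|^2$. Since isometries conserve the norm, induction shows that the token takes each $b$ with probability $|\psi_b|^2$. If the absorber that receives the token is the one that fires, we have a selection law supported on local functions.

In Maudlin's experiment, a token that goes left leaves A silent and therefore always finds B in place. This explains why Marchildon's remote absorber never fires. It also shows that a decisive challenge needs more than this kind of apparatus.

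\section{Percival's argument}
Percival~\cite{percival2} considered two Bell experiments in relative motion, with an outcome of each controlling a setting of the other. Bell's theorem forces some response functions to carry a dependence from one station to the other, and symmetry makes both directions occur. If the two functions are drawn independently, the dependences sometimes close into a contradictory loop.

Independence is not an innocent assumption when advanced waves are present. In Ref.~\cite{percival1} Percival proposed to remove it by a counting argument: among many experiments, events of a fixed positive probability cannot all be mutually exclusive. He placed the stations of experiment $k$ on a common spatial axis, at
\begin{equation}
(t,z)=(\mp L\sinh k\phi,\ \pm L\cosh k\phi),
\end{equation}
and concluded that hidden influences must reach into the past.

I will borrow the counting idea, but this geometry does not suffice. A loop requires dependences in \emph{opposite} directions in the two experiments, and these can be avoided. Toss one fair coin, and according to the result draw all the response functions independently from $\mu_{12}$, or all from $\mu_{21}$. Every experiment then has the law $(\mu_{12}+\mu_{21})/2$, and conditions (i)--(iii) hold. The stations on one side all lie in the wedge $z>|t|$, and the others in $z<-|t|$. No wire joins the two wedges, and in each run all hidden dependences cross in the same direction. Every wiring therefore has a unique history. To close this loophole we need a second spatial dimension.

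\section{A different arrangement}
Let us first consider an example. A photon pair is sent to two spacelike separated stations, with settings and outcomes in $\{0,1\}$, and
\begin{equation}
P(a|x)=\begin{cases}\omega/2 & \text{if } a_1+a_2\equiv x_1x_2 \pmod 2,\\ (1-\omega)/2 & \text{otherwise.}\end{cases}
\label{chsh}
\end{equation}
Quantum mechanics allows $\omega=(2+\sqrt2)/4$, while a local function satisfies the congruence for at most three of the four settings. This is the CHSH inequality~\cite{chsh}. Any selection law thus gives weight at least $4\omega-3=\sqrt2-1$ to nonlocal functions. We can label the stations so that $f_1$ depends on $x_2$ with probability at least $(\sqrt2-1)/2$, which exceeds $1/5$.

Let $\mathbf{e}_1,\dots,\mathbf{e}_5$ be five of the six unit vectors along the coordinate axes. Place five copies of the apparatus so that
\begin{equation}
p^k_1=(0,\,-R\mathbf{e}_k),\qquad p^k_2=(3R/2,\,R\mathbf{e}_k),
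\end{equation}
where $R$ is fixed by the spacelike interval between the stations. For $k\neq l$ we have $|\mathbf{e}_k+\mathbf{e}_l|\leq\sqrt2<3/2$, and so $p^k_1\prec p^l_2$. (This is the ``standard example'' of the theory of partial orders~\cite{dushnik}. For embeddings of partial orders in Minkowski space, see Ref.~\cite{meyer}.)

In a separable extension there is a positive probability that, in two copies $k$ and $l$ at once, the first outcome depends on the second setting. Fix their first settings at values where the dependence shows. After relabelling, $a^k_1=x^k_2$ and $a^l_1=x^l_2$. The wiring
\begin{equation}
x^l_2=a^k_1,\qquad x^k_2=1-a^l_1
\label{liar}
\end{equation}
then has no history. Five photon pairs thus defeat every separable extension, however correlated. All offer waves are absorbed, and none of them is slow.

To state the general result, associate with each unit vector $\mathbf{e}$ the light-front time
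\begin{equation}
\tau_{\mathbf{e}}(t,\mathbf{r})=t-\mathbf{e}\cdot\mathbf{r}.
\end{equation}
For almost every $\mathbf{e}$ it takes distinct values on any given finite set of events, and then orders them compatibly with $\prec$. Let $\Sigma$ be the set of orders of $p_1,\dots,p_n$ obtained in this way. For $\sigma\in\Sigma$, define
\begin{equation}
s_\sigma(\mu)=\max\bigl\{s:\ \overline{m}=sP\text{ for some }m\text{ supported on }C_\sigma\text{ with }0\leq m\leq\mu\bigr\}.
\end{equation}
This is the largest part of the law that follows the order $\sigma$ and reproduces Born's rule on its own.

\medskip
\noindent\textbf{Theorem.} \emph{For every apparatus and every selection law,}
\begin{equation}
c(\mu)=\min_{\sigma\in\Sigma}s_\sigma(\mu).
\label{main}
\end{equation}
\emph{Moreover, for every $\varepsilon>0$ there are an arrangement and a random choice of wiring, independent of $F$, for which every separable extension of $\mu$ has a history with probability at most $c(\mu)+\varepsilon$.}
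\medskip

The second statement means that, in the separable case, the experimenter can approach the worst case without knowing which $F$ was drawn.

\section{Light fronts and loops}
I first show that the right-hand side of (\ref{main}), call it $s$, can be achieved in any arrangement. By scaling down if necessary, we have for each $\sigma\in\Sigma$ a measure $m_\sigma\leq\mu$, supported on $C_\sigma$, with $\overline{m}_\sigma=sP$. Choose a light-front time that separates all stations of the arrangement. Proper orthochronous Poincar\'{e} transformations carry light-front times into one another, up to a positive factor and a constant. The order $\sigma_k$ induced on copy $k$ therefore belongs to $\Sigma$.

With probability $s$, draw all the $f^k$ independently from $m_{\sigma_k}/s$. Otherwise draw them independently from $(\mu-m_{\sigma_k})/(1-s)$. (A branch of probability zero is omitted.) Each branch satisfies (ii), and their mixture satisfies (iii). In the first branch we can go through the stations by increasing light-front time. Each setting is fixed by earlier outcomes, and each outcome by settings already fixed. Every wiring then has exactly one history, so $c(\mu)\geq s$.

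For the converse, fix any $\sigma\in\Sigma$ and number the stations in that order. I will prove $c(\mu)\leq s_\sigma(\mu)$ in three steps, and then turn to the random wiring.

\paragraph{The arrangement.}
For each $N\geq2$ and all sufficiently large $M$, there is an arrangement of $|K|=NM^N$ copies with the following property. For each $i<n$, the copies are partitioned into at most $2M^N$ classes of at most $N$ members, called $i$-\emph{bundles}, and
\begin{equation}
p^k_i\prec p^l_j\quad\text{whenever $j>i$ and $k\neq l$ lie in the same $i$-bundle.}
\label{bundle}
\end{equation}

To build it, choose axes so that $\sigma$ is induced by $t+z$, whose values at the stations are $u_1<\dots<u_n$. The boost that multiplies $t+z$ by $2\gamma$ and divides $t-z$ by $2\gamma$ sends $p_i$ to $\gamma u_i(1,\hat{\mathbf{z}})+O(1)$ as $\gamma\to\infty$. By rescaling $\gamma$ we may multiply all the $u_i$ by a large constant. We can thus assume that there are integers $h_i$ with $u_i<h_i<u_{i+1}$. Let $H=\max|h_i|$.

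Take $N$ distinct unit vectors $\mathbf{e}_1,\dots,\mathbf{e}_N$, and put $\boldsymbol{\xi}(q)=\sum_\beta q_\beta\mathbf{e}_\beta$ for $q\in\mathbb{Z}^N$. There is one copy for each pair $(\alpha,q)$ with $1\leq\alpha\leq N$ and $q\in\{1,\dots,M\}^N$. It is obtained from the boosted apparatus by rotating $\hat{\mathbf{z}}$ into $\mathbf{e}_\alpha$ and translating by $\gamma\boldsymbol{\xi}(q)$. Its stations are at
\begin{equation}
\gamma\bigl(u_i,\ \boldsymbol{\xi}(q)+u_i\mathbf{e}_\alpha\bigr)+O(1).
\end{equation}

Put two copies in the same $i$-bundle if they have the same value of $q+h_i\delta_\alpha$, where $\delta_\alpha$ is the $\alpha$th basis vector of $\mathbb{Z}^N$. A bundle contains at most one copy for each $\alpha$. The number of $i$-bundles is at most $(M+2H)^N$, which is below $2M^N$ for large $M$. If $k=(\alpha,q)$ and $l=(\beta,q')$ are distinct members of an $i$-bundle, then $\alpha\neq\beta$ and $\boldsymbol{\xi}(q)+h_i\mathbf{e}_\alpha=\boldsymbol{\xi}(q')+h_i\mathbf{e}_\beta$. Hence
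\begin{equation}
p^l_j-p^k_i=\gamma\bigl[(h_i-u_i)(1,\mathbf{e}_\alpha)+(u_j-h_i)(1,\mathbf{e}_\beta)\bigr]+O(1).
\end{equation}
For $j>i$ the bracket is a sum of two nonparallel future null vectors, and is therefore future timelike. With $N$ and $M$ fixed, a large $\gamma$ gives (\ref{bundle}). Small translations of the copies then separate any coincident stations without spoiling these timelike relations.

\paragraph{At most one sensitive copy per bundle.}
Fix $F$, settings $\mathbf{z}$ and indices $i<j$. Call copy $k$ $(i,j)$-\emph{sensitive} at $\mathbf{z}$ if some change of $z^k_j$ alone changes the outcome $F^k_i$. I claim that if $F$ is consistent, no $i$-bundle contains two such copies. This is a form of the known fact that a consistent classical process cannot signal both ways between two parties~\cite{oreshkov,baumeler}.

Suppose that $k$ and $l$ are two such copies. Hold all settings at $\mathbf{z}$ except $x^k_j$ and $x^l_j$. Restrict each of these to two values, described by bits $y$ and $y'$, where $0$ is the value in $\mathbf{z}$ and $1$ is a value that shows the sensitivity. Let $\varphi(y,y')$ be $0$ if $F^k_i$ has the same value as at $\mathbf{z}$, and $1$ otherwise. Define $\chi(y,y')$ likewise from $F^l_i$. Then $\varphi(y,0)=y$ and $\chi(0,y')=y'$. By (\ref{bundle}), $y'$ can be wired to the observed value of $\varphi$, and $y$ to the observed value of $\chi$.

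If $\varphi(y,0)\neq\varphi(y,1)$ for some $y$, hold $y$ at that value. Wire $y'$ so that $\varphi(y,y')$ differs from the value observed. This wiring has no history. Consistency therefore requires $\varphi(y,y')=y$, and similarly $\chi(y,y')=y'$. But then the wiring $y'=\varphi$, $y=1-\chi$ has no history, which proves the claim.

\paragraph{The law of a typical copy.}
Take any extension of $\mu$ to this arrangement, and let $G$ be the event that $F$ is consistent. Pick $k\in K$ and $\mathbf{z}\in X^K$ uniformly, independently of each other and of $F$, and define
\begin{equation}
m_N(f)=\Pr[G\text{ and }F_{k,\mathbf{z}}=f].
\end{equation}
By (iii), $m_N\leq\mu$.

On $G$, and at any $\mathbf{z}$, the fraction of copies that are sensitive for some $i<j$ is at most $\binom{n}{2}(2/N)\leq n^2/N$. Now $F_{k,\mathbf{z}}$ does not involve $z^k$. If it lies outside $C_\sigma$, then at least one of the $|X|$ values of $z^k$ makes copy $k$ sensitive. Thus
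\begin{equation}
\sum_{f\notin C_\sigma}m_N(f)\leq\frac{n^2|X|}{N}.
\label{support}
\end{equation}

Next, fix $x$ and $a$, and let $Y$ be the fraction of copies $l$ for which $z^l=x$ and $F^l(\mathbf{z})=a$. Since $z^k$ is independent of the pair $(1_G,F_{k,\mathbf{z}})$,
\begin{equation}
\overline{m}_N(a|x)=|X|\Pr[G,\ z^k=x,\ F^k(\mathbf{z})=a]=|X|\,\mathrm{E}[1_GY].
\end{equation}
By (ii), the pairs $(z^l,F^l(\mathbf{z}))$ are independent and identically distributed. So $Y$ has mean $P(a|x)/|X|$ and variance at most $1/(4|K|)$. The Cauchy--Schwarz inequality gives
\begin{equation}
\bigl|\,\overline{m}_N(a|x)-\Pr[G]\,P(a|x)\,\bigr|\leq\frac{|X|}{2\sqrt{|K|}}.
\label{born}
\end{equation}

For each $N$ choose an extension that maximizes $\Pr[G]$, so that $\Pr[G]\geq c(\mu)$. Let $N\to\infty$ along a subsequence on which $m_N$ and $\Pr[G]$ converge, to $m$ and $s'$ say. Then $m\leq\mu$, $m$ is supported on $C_\sigma$ by (\ref{support}), and $\overline{m}=s'P$ by (\ref{born}). Hence $c(\mu)\leq s'\leq s_\sigma(\mu)$, and (\ref{main}) is proved.

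\paragraph{A random wiring.}
Let $\sigma$ attain the minimum in (\ref{main}), and let the extension be separable. Let $G'$ be the event that at most $2n^2M^N$ copies have $f^k\notin C_\sigma$. With $G'$ in place of $G$, inequality (\ref{born}) is unchanged, and (\ref{support}) holds with $2n^2/N$ on the right. The same limiting argument shows that, for large $N$, we have $\Pr[G']\leq c(\mu)+\varepsilon/2$ for all admissible $M$ and all separable extensions.

Outside $G'$ there are indices $i<j$ such that $f^k_i$ depends on $x^k_j$ in more than $4M^N$ copies. Pair these copies off within their $i$-bundles. At most one per bundle is left over, so we get at least $M^N$ disjoint pairs. Each pair can be wired as in (\ref{liar}), using two values of $x_j$ and suitable constant values of the other settings. By separability, this excludes a history whatever the other copies do.

Now let each copy choose its part of the wiring independently, and uniformly among those that use only the outcomes of copies sharing a bundle with it. There are at most $D=|X|^{|A|^{nN}}$ choices, a bound that does not involve $M$. Each of the pairs is wired into a contradiction with probability at least $D^{-2}$, independently of the others. The probability that a history exists is therefore at most
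\begin{equation}
\Pr[G']+(1-D^{-2})^{M^N}.
\end{equation}
For large $M$ this is at most $c(\mu)+\varepsilon$, which completes the proof.

\section{Pseudotime and nonlocality}
Let $c^*$ be the largest value of $c(\mu)$ over all selection laws of an apparatus. By (\ref{main}), it is the value of a finite linear program in $\mu$, $s$ and the $m_\sigma$.

We have $c(\mu)=1$ exactly when $\mu$ is supported on $C_\sigma$ for every $\sigma\in\Sigma$. If $j\neq i$ and $p_j\not\prec p_i$, then $p_i-p_j=(\Delta t,\Delta\mathbf{r})$ satisfies $\Delta t<|\Delta\mathbf{r}|$. An open set of directions $\mathbf{e}$ then puts $i$ before $j$. The intersection of the $C_\sigma$ is therefore the set of local functions, and
\begin{equation}
c^*=1\quad\Longleftrightarrow\quad P\text{ is locally causal.}
\end{equation}

Consider next two spacelike separated stations, so that $\Sigma=\{12,21\}$. Let $\rho$ be the largest number for which some nonnegative measure $\lambda$ on local functions satisfies
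\begin{equation}
\rho P\leq\overline{\lambda}\leq P
\label{rho}
\end{equation}
entry by entry. The number $1/\rho$ is Regula's projective robustness~\cite{regula}, taken here with respect to the local correlations. I claim that
\begin{equation}
c^*=\frac{1}{2-\rho}.
\label{two}
\end{equation}

Suppose that $m_{12}$ and $m_{21}$ are bounded by $\mu$, are supported on $C_{12}$ and $C_{21}$, and both give $sP$ with $s>0$. Their pointwise minimum $m_0$ is supported on local functions, and $\overline{m}_0\leq sP$. Their pointwise maximum $m_{12}+m_{21}-m_0$ is at most $\mu$, so $\overline{m}_0\geq(2s-1)P$. Taking $\lambda=m_0/s$ shows that $\rho\geq2-1/s$, that is, $s\leq1/(2-\rho)$.

Conversely, let $\lambda$ satisfy (\ref{rho}). Both $P-\overline{\lambda}$ and $\overline{\lambda}-\rho P$ are nonnegative multiples of no-signalling distributions. By (\ref{chain}) there are measures $\lambda_{12}$ on $C_{12}$ and $\lambda_{21}$ on $C_{21}$ that give the first, and a measure $\lambda'$ that gives the second. Then
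\begin{equation}
\mu=\frac{\lambda+\lambda_{12}+\lambda_{21}+\lambda'}{2-\rho}
\end{equation}
satisfies $\overline{\mu}=P$. For either order, its part $(\lambda+\lambda_\sigma)/(2-\rho)$ is supported on $C_\sigma$ and gives $P/(2-\rho)$. This proves (\ref{two}).

For the correlation (\ref{chsh}) with $\omega\geq3/4$, the CHSH inequality applied to $\lambda$ gives $\rho\omega\leq3(1-\omega)$. Equality is reached by spreading a mass $4(1-\omega)$ evenly over the eight local functions that satisfy the congruence for three settings. Hence $c^*=\omega/(5\omega-3)$, and at the quantum maximum
\begin{equation}
c^*=\frac{1}{6\sqrt2-7}\approx0.673.
\end{equation}

In Hardy's experiment~\cite{hardy2} there are $x^*$ and $a^*$, with $P(a^*|x^*)>0$, such that every local function with $f(x^*)=a^*$ yields an outcome of zero probability at some other setting. Then $\overline{\lambda}\leq P$ forces $\overline{\lambda}(a^*|x^*)=0$. Thus $\rho=0$ and $c^*=1/2$.

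With more stations, the uniform mixture of the $\mu_\sigma$ shows that
\begin{equation}
c^*\geq1/|\Sigma|.
\end{equation}
Quantum mechanics attains this bound. Let the stations be mutually spacelike, let every two of them share a separate Hardy pair, and let $x^*$ and $a^*$ collect the special values of all pairs. Take $f$ in the support of $\mu$, with $f(x^*)=a^*$. Varying only the settings of the pair shared by $i$ and $j$, we see that $f_i$ depends on $x_j$ or $f_j$ depends on $x_i$. Any two orders disagree on some $i$ and $j$, so $f$ lies in at most one $C_\sigma$. Adding the masses that the $m_\sigma$ give to such functions, we get $|\Sigma|\,s\,P(a^*|x^*)\leq P(a^*|x^*)$. Four simultaneous stations at the corners of a tetrahedron can be swept in every order, and give $c^*=1/24$. At the corners of a regular $n$-gon any station can come first, and $c^*\leq1/n$.

Cramer's hierarchy fares worse than these optimal laws. Apply it to a Bell experiment whose two spacelike separated stations lie at different intervals from the source. I take it to mean that the outcome at the nearer station, say station 1, is settled without regard to the other setting. Then $\mu$ is supported on $C_{12}$, and any part of it supported on $C_{21}$ consists of local functions. If $P$ violates a Bell inequality, however slightly, it follows that $c(\mu)=s_{21}(\mu)=0$. Applied source by source, the hierarchy yields no history in an arbitrarily large fraction of the runs of a suitable experiment.

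I should stress that none of this affects the predictions (\ref{block}), and that two ways out remain. One is to give up (iii). A single order can be imposed on all stations by a preferred frame, by the rest frame of the remote absorbers, or by a foliation extracted from the total state, as has been proposed for Bohmian mechanics~\cite{durr}. Independent draws from the corresponding $\mu_\sigma$ are then always consistent. The other is to give up (i), or response functions altogether, and to take (\ref{block}) as a primitive law for complete histories. The atemporal reading of Refs.~\cite{marchildon,boisvert} and Kastner's rejection of pseudotime can be understood in this way. For an apparatus that is not locally causal, and given Born's rule, one of these two steps is necessary.

\section{Conclusion}
The hypothesis of perfect absorption provides consistent weights for every finite experiment with contingent absorbers. It does not ensure that a transaction can be selected by a covariant response to the confirmation waves. I have shown that such a selection can always succeed exactly when the apparatus is locally causal, as Maudlin's is. In general its worst-case probability of success is given by (\ref{main}). For Bell experiments, the transactional interpretation must either order transactions by something outside the apparatus or assign its probabilities to histories as wholes.

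\end{document}
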